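\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pdet}{pdet}
\newcommand{\defparproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textsc{#1}\hfill\textbf{Parameter:} #3\\ \textbf{Input:} #2\\ \textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Subset Sum Admits Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

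\begin{document}
\maketitle

\begin{abstract}
We prove that \textsc{Subset Sum} with $n$ items and target $t$ can be solved in polynomial time given a certificate of $\Oh(\log^2 t\cdot\log^2 n)$ bits, and that $\Oh(\log^4 t)$ bits suffice however large $n$ is. This answers the main question of W{\l}odarczyk (ISAAC 2024). He showed that \textsc{Subset Sum}, \textsc{Knapsack} and boolean linear programming with few constraints either all have polynomial certificates or all lack them, and he expected the latter.

Our verifier is deterministic and outputs a solution, so we also obtain a polynomial witness compression in the sense of Drucker, Nederlof and Santhanam. The result holds in every finite abelian group, and for integer programs with few constraints, large coefficients and arbitrary bounds on the variables. In contrast, \textsc{Subset Sum} in nilpotent groups of class two is at least as hard to certify as a conjunction of many instances of 3SAT.
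\end{abstract}

\section{Introduction}

Membership in NP says that a yes-instance has a proof of polynomial length. For a parameterized problem one can ask for more: a proof whose length depends only on the parameter. Following W{\l}odarczyk~\cite{Wlodarczyk24}, we say that a problem has a \emph{polynomial certificate} if its yes-instances with parameter $k$ can be recognized in polynomial time after guessing $\poly(k)$ bits. Branching algorithms and polynomial kernels typically supply such certificates. Dynamic programming typically does not, because a path through the table may be as long as the input.

\subparagraph{Where is the border?}
The model of a hard problem in~\cite{Wlodarczyk24} is \textsc{AND-3SAT}$[k]$, which asks whether each of many given 3-CNF formulas on $k$ variables is satisfiable. It is conjectured there to have no polynomial certificate unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite[Conjecture~1]{Wlodarczyk24}, and its hardness is transferred to a scheduling problem and to \textsc{Subset Sum} in permutation groups. The ordinary \textsc{Subset Sum} problem was left unclassified.

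\begin{question}[{\cite[Question~2]{Wlodarczyk24}}]\label{q:main}
Can the yes-instances of \textsc{Subset Sum} with target $t$ be certified with $\poly(\log t)$ bits?
\end{question}

\subparagraph{Proving versus finding.}
We call a certificate \emph{constructive} if the verifier outputs a solution whenever it accepts. By choosing such a certificate at random, one finds a solution in polynomial time with probability $2^{-\poly(k)}$. Algorithms of this kind were studied by Drucker, Nederlof and Santhanam~\cite{DNS16} under the name of witness compression. They ruled them out for several problems, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, and proposed \textsc{Subset Sum} as a case to be studied. All certificates in this paper are constructive.

\subsection{The problems under consideration}

\subparagraph{Subset Sum and its relatives.}
In \textsc{Subset Sum} we look for a subsequence of $n$ positive integers with sum $t$. In \textsc{Group-$G$ Subset Sum} the items and the target lie in a finite group $G$, and the chosen items are multiplied in the input order. In \textsc{Knapsack} the items have sizes $p_i$ and weights $w_i$, and we want total size at most $t$ and total weight at least $w$. In \textsc{0-1 ILP} we look for $x\in\{0,1\}^n$ with $Ax=b$, where $A\in\{-1,0,1\}^{m\times n}$. Its \textsc{Monotone} variant has $A\ge0$, and its \textsc{0-Sum} variant asks for a nonzero solution of $Ax=0$.

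The main theorem of~\cite{Wlodarczyk24} (Theorem~3 there) concerns \textsc{Subset Sum}$[\log t]$, \textsc{Group-$\zz_q$ Subset Sum}$[\log q]$, \textsc{Knapsack} with parameter $\log(t+w)$ or $\log(p_{\max}+w_{\max})$, and the three variants of \textsc{0-1 ILP}$[m]$. It states that they are equivalent under reductions preserving polynomial certificates, and it was offered as evidence that the answer to Question~\ref{q:main} is negative. Short certificates were given for two cases in which some solution uses few distinct items: the unbounded variant and the groups $\zz_k^k$. In general, every solution may be large and far from the vertices of the linear relaxation.

\subparagraph{The structure of dense instances.}
Many small integers have a highly structured set of subset sums. Alon and Freiman~\cite{AF88} showed this by Fourier analysis, and the phenomenon underlies the algorithms for dense instances~\cite{GM91,BW21}. Conlon, Fox and Pham~\cite{CFP23} described the structure by progressions of bounded rank. Chen, Hu, Mao and Zhang~\cite{CHMZ26} showed in fixed dimension that, under density, spreadness and nondegeneracy conditions, all lattice points deep inside the zonotope of the items are subset sums. Very recently, Chen, Mao and Zhang~\cite{CMZ26} and Jin and Mao~\cite{JM26} solved \textsc{Subset Sum} in time almost linear in $n$ plus the largest item.

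Of these, \cite{CMZ26} is the closest to our work. It lifts the items to a higher dimension, treats boundary and interior targets separately, and repairs a rounded fractional solution with a reserve of items. Our proof has the same outline. However, their dimension is constant, and their exceptional and reserved sets have size a small fixed power of the largest item. For Question~\ref{q:main} these sets must be of polylogarithmic size, and the dimension has to grow with $\log t$.

\subsection{Our contribution}

We answer Question~\ref{q:main} affirmatively. The underlying statement does not mention a target: for any list of items, one efficient decoder reaches every subset sum from a short string.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm $\mathcal D$ with the following property. Let $G=\zz_{q_1}\times\dots\times\zz_{q_r}$, with all $q_j\ge2$ given in binary, and let $a_1,\dots,a_n\in G$, $n\ge2$. For every $x\in\{0,1\}^n$ there is a string $s$ of length $\Oh(\log^2|G|\cdot\log^2 n)$ such that $\mathcal D(G,a_1,\dots,a_n,s)$ outputs a vector $x'\in\{0,1\}^n$ with $\sum_i x'_ia_i=\sum_i x_ia_i$.
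\end{theorem}

We apply it to the problems above and to the following common generalization.

\defparproblem{Bounded ILP}{A matrix $A\in\{-\Delta,\dots,\Delta\}^{m\times n}$ and vectors $b\in\zz^m$, $l,u\in\zz^n$, all in binary}{$m+\log\Delta$}{Is there $x\in\zz^n$ with $Ax=b$ and $l\le x\le u$?}

\begin{theorem}\label{thm:certificates}
The following problems have constructive certificates of the stated lengths, where $n,t,\Delta\ge2$.
\begin{enumerate}
\item \textsc{Subset Sum}: $\Oh(\log^2t\cdot\log^2\min(n,t))$.
\item \textsc{Group-$G$ Subset Sum} for $G$ as in Theorem~\ref{thm:main}: $\Oh(\log^2|G|\cdot\log^2\min(n,|G|))$.
\item \textsc{Bounded ILP} with boolean variables: $\Oh(m^2\log^2(n\Delta)\log^2n)$.
\item \textsc{Bounded ILP}: $\Oh(m^6\log^4(m\Delta))$.
\item \textsc{Knapsack}: $\Oh(\log^4(p_{\max}+w_{\max}))$, and also $\Oh(\log^4(t+w))$.
\end{enumerate}
In particular, every problem in the equivalence class of~\cite[Theorem~3]{Wlodarczyk24} has a polynomial certificate.
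\end{theorem}

The instances singled out in~\cite{Wlodarczyk24} as the hardest have $n$ slightly superpolynomial in $\log t$. For $n$ quasi-polynomial in $\log t$ our certificate has length $(\log t)^{2+o(1)}$. We do not prove that the exponent $2$ is optimal, and we return to this in Section~\ref{sec:conclusion}.

Commutativity is essential. The known hardness result for groups concerns $S_k$~\cite[Theorem~5]{Wlodarczyk24}. We show that hardness already appears in the Heisenberg groups $\mathrm{Heis}_q$ of upper unitriangular $3\times3$ matrices over $\zz_q$, in which all commutators are central.

\begin{theorem}[$\bigstar$]\label{thm:heis}
There is a polynomial parameter transformation from \textsc{AND-3SAT}$[k]$ to \textsc{Group-$\mathrm{Heis}_q$ Subset Sum}$[\log q]$.
\end{theorem}

\subparagraph{Techniques.}
Let $k=\lceil\log|G|\rceil$. A character of $G$ has a description of $\Oh(k)$ bits and assigns to each item a number in $(-\frac12,\frac12]$. The certificate names characters for which these numbers are mostly small, and reports their sums over a solution. This gives the decoder a linear program. If all solutions of the program are close to the boundary of the cube, duality predicts many variables with few mistakes, and the certificate lists the mistakes. Otherwise a local limit argument shows that $\Oh(k^2)$ reserved items can turn a vertex solution into an exact one. Items with large influence on the program are postponed to a later round. The main point is a single potential function that bounds both the number of named characters and the number of postponed items.

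Several ingredients have predecessors. Counting solutions by Fourier inversion around a fractional point follows~\cite{AF88} and Barvinok and Hartigan~\cite{BH10}. That few characters span all the relevant ones is in the spirit of Chang's lemma~\cite{Chang02}. Our potential combines the log-determinant analysis of leverage scores, as in~\cite{CMP16}, with the measurement of dense sublattices by their determinants, as in~\cite{RS24}. None of these results is needed in the proofs.

\subparagraph{Organization of the paper.}
After the preliminaries, Section~\ref{sec:potential} introduces the potential and Section~\ref{sec:cases} analyzes the two outcomes of the linear program. Theorems~\ref{thm:main} and~\ref{thm:certificates} are proved in Section~\ref{sec:decoder}. Statements marked with ($\bigstar$) are proved in the appendix.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm, and $|y|$ for the Euclidean norm of a vector $y$. A \emph{certificate of length $\lambda$} for a problem is given by a polynomial-time verifier that accepts each yes-instance together with some string of at most $\lambda$ bits, and never accepts a no-instance. A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction that increases the parameter at most polynomially.

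We use that one can compute in polynomial time a vertex of a nonempty rational polytope, and a Farkas certificate for an infeasible linear system~\cite{Schrijver86}.

\subparagraph{Characters.}
Fix $G$ and $a_1,\dots,a_n$ as in Theorem~\ref{thm:main}, and let $k=\lceil\log|G|\rceil\ge1$. An element of $G$ takes $\Oh(k)$ bits. For $U\subseteq[n]$ and $x\in\{0,1\}^U$ let $\sigma(x)=\sum_{i\in U}x_ia_i$. For $\xi,g\in G$ put $\xi\cdot g=\sum_j\xi_jg_j/q_j\in\rr/\zz$, and let $e(\theta)=\exp(2\pi\mathrm i\theta)$. The sum $\sum_{\xi\in G}e(\xi\cdot g)$ equals $|G|$ if $g=0$ and vanishes otherwise.

\subparagraph{Lattices.}
Lattices need not have full rank, and the zero lattice has determinant $1$. Suppose that a subspace $W_0$ is spanned by vectors of a lattice $L$. Then the projection $L_1$ of $L$ onto $W_0^\perp$ is a lattice and $\det L=\det(L\cap W_0)\det L_1$.

Let $Q$ be a positive semidefinite matrix whose image is the span of a lattice $M$, and let the columns of $B$ form a basis of $M$. Then $Q=BSB\tp$ for a unique positive definite $S$, and we define
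\[
v(Q,M)=\det S=\frac{\pdet Q}{(\det M)^2},
\]
where $\pdet Q$ is the product of the nonzero eigenvalues. If $M\subseteq M'$ have the same span, then $v(Q,M)\le v(Q,M')$.

We also need the standard fact that discrete Gaussians are subgaussian, which goes back to Banaszczyk~\cite{Banaszczyk93}.

\begin{lemma}[$\bigstar$]\label{lem:gauss}
Let $\Gamma$ be a lattice spanning a Euclidean space with norm $\|\cdot\|$, and let $Y$ take each value $y\in\Gamma$ with probability proportional to $\exp(-\|y\|^2/2)$. If a linear functional $h$ satisfies $h(y)^2\le\kappa\|y\|^2$ for all $y$, then $\ee\,h(Y)^2\le\kappa$ and $\ee\,h(Y)^4\le12\kappa^2$.
\end{lemma}

\section{Lifts and the Potential}\label{sec:potential}

In this section and the next one, $\tau>0$ is fixed and $\rho=1/(4\tau)$.

\begin{definition}
The \emph{lift} of $\xi\in G$ to $U\subseteq[n]$ is the vector $y^\xi\in(-\frac12,\frac12]^U$ with $y^\xi_i\equiv\xi\cdot a_i\pmod1$. A \emph{state} is a pair $(U,W)$, where $W\subseteq\rr^U$ is the linear span of some lifts. The \emph{leverage} of $i\in U$ is $\ell_i=\Pi_{ii}$, where $\Pi$ is the orthogonal projection onto $W$.

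A vector $y\in\rr^U$ is \emph{short} if $|y|^2\le1/(40\tau)$. A state is \emph{flat} if $\ell_i\le\tau$ for all $i\in U$, and it is \emph{saturated} if $W$ contains all short lifts.
\end{definition}

Note that $\sum_i\ell_i=\dim W$ and that $f_i^2\le\ell_i|f|^2$ for all $f\in W$.

For a state $(U,W)$ let $\Lambda=\bigcup_\xi(y^\xi+\zz^U)$, which is a lattice, and put
\[
\Gamma=\Lambda\cap W,\qquad L=\zz^U\cap W,\qquad H=\{\xi: y^\xi=0\},\qquad K=\{\xi:y^\xi\in W+\zz^U\}.
\]
Lifts are rational, so both $\Gamma$ and $L$ span $W$. The map $\xi\mapsto y^\xi+\zz^U$ is a homomorphism with kernel $H$, and it sends $K$ onto $(\Gamma+\zz^U)/\zz^U\cong\Gamma/L$. Therefore $|K|/\det L=|H|/\det\Gamma$.

Call a positive semidefinite matrix $Q\in\rr^{U\times U}$ \emph{admissible} for a subspace if its image is that subspace and $Q_{ii}\le3/4$ for all $i$. For $Q$ admissible for $W$ define
\begin{equation}\label{eq:val}
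\val(Q)=\ln\bigl(|K|^2\,v(Q,L)\bigr)-\frac{\tr Q}{\rho}=\ln\bigl(|H|^2\,v(Q,\Gamma)\bigr)-\frac{\tr Q}{\rho}.
\end{equation}
The \emph{potential} $\Phi(U,W)$ is the supremum of $\val(Q)$ over all such $Q$. Informally, $Q$ is the covariance of a Gaussian on $W$, and the logarithm measures how many characters this Gaussian covers. The bound on the diagonal stops it from covering the same characters repeatedly.

The function $\ln s-s/\rho$ is maximal at $s=\rho$. Hence every positive semidefinite $Q$ of rank $d$ satisfies
\begin{equation}\label{eq:opt}
\ln\pdet Q-\frac{\tr Q}{\rho}\le d(\ln\rho-1),
\end{equation}
with equality when $Q$ is $\rho$ times an orthogonal projection.

\begin{lemma}\label{lem:range}
If $Q$ is admissible for a rational subspace $W_0\subseteq\rr^U$ of dimension $d$, then $v(Q,\zz^U\cap W_0)\le(3/4)^d$. Consequently, $\Phi(U,W)\le2k\ln2$ for every state. Moreover, $\Phi(U,\{0\})\ge0$.
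\end{lemma}
\begin{proof}
Write $Q=BSB\tp$, where $B$ is a basis of $\zz^U\cap W_0$. Choose a set $I$ of $d$ rows on which $B$ is invertible. Since $B$ is integral, $|\det B_I|\ge1$. By Hadamard's inequality,
\[
\det S\le\det(B_ISB_I\tp)=\det Q_{I,I}\le(3/4)^d.
\]
The remaining claims follow from~\eqref{eq:val} and $1\le|K|\le2^k$.
\end{proof}

We will modify a state in two ways, and neither decreases the potential. The first one is adding a character.

\begin{lemma}\label{lem:add}
Let $(U,W)$ be flat and let $y\notin W$ be a short lift. Then
\[
\Phi(U,W+\rr y)\ge\Phi(U,W)+\ln2-\tfrac15 .
\]
\end{lemma}
\begin{proof}
The matrix $Q=\rho\Pi$ has diagonal entries at most $1/4$. It is thus admissible, and by~\eqref{eq:opt} it attains $\Phi(U,W)$. As $|y_i|\le1/2$, the matrix $Q'=Q+2yy\tp$ is admissible for $W'=W+\rr y$.

Append $y$ to a basis of $\Gamma$. This gives a basis of a sublattice of $\Gamma'=\Lambda\cap W'$, in which $Q'$ is represented by the matrix representing $Q$ and one more diagonal entry, equal to $2$. Hence $v(Q',\Gamma')\ge2v(Q,\Gamma)$. The group $H$ is unchanged, and the trace term grows by $2|y|^2/\rho\le1/5$. Now use the second expression in~\eqref{eq:val}.
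\end{proof}

The second one is deleting indices. This can lower the dimension of $W$, and admissibility is what pays for the lost directions.

\begin{lemma}\label{lem:delete}
Let $(U,W)$ be a state and let $U'\subseteq U$ contain only indices of leverage at most $\tau$. Let $W'$ be the restriction of $W$ to $U'$ and let $\lambda=\sum_{i\in U\setminus U'}\ell_i$. Then
\[
\Phi(U',W')\ge\Phi(U,W)+\lambda/4 .
\]
\end{lemma}
\begin{proof}
Let $W_0$ consist of the vectors of $W$ that vanish on $U'$, and let $W_1$ be its orthogonal complement in $W$. Denote their dimensions by $d_0,d_1$ and their orthogonal projections by $\Pi_0,\Pi_1$, so that $\Pi=\Pi_0+\Pi_1$. The diagonal of $\Pi_0$ vanishes on $U'$, so $d_0=\tr\Pi_0\le\lambda$. The space $W_0$ is rational. Put $L_0=L\cap W_0$, $L_1=\Pi_1L$, and
\[
c=2\ln|K|+\ln v(\rho\Pi_1,L_1)=2\ln|K|+d_1\ln\rho-2\ln\det L_1 .
\]

We first bound the old potential from above. Write an admissible $Q$ in blocks with respect to $W=W_0\oplus W_1$, and let $C=Q_{00}-Q_{01}Q_{11}^{-1}Q_{10}$ be the Schur complement. Viewed as an operator on $\rr^U$, it has image $W_0$ and satisfies $0\preceq C\preceq Q$. So $C$ is admissible for $W_0$. From $\pdet Q=\pdet C\cdot\det Q_{11}$ and Lemma~\ref{lem:range} we get
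\[
v(Q,L)=v(C,L_0)\,\frac{\det Q_{11}}{(\det L_1)^2}\le\Bigl(\frac34\Bigr)^{d_0}\frac{\det Q_{11}}{(\det L_1)^2}.
\]
Since $\tr Q\ge\tr Q_{11}$, applying~\eqref{eq:opt} to $Q_{11}$ yields
\[
\Phi(U,W)\le c-d_1-d_0\ln(4/3).
\]

Next we bound the new potential from below. Let $K',L'$ be the counterparts of $K,L$ for $(U',W')$; clearly $K\subseteq K'$. Restriction to $U'$ is a linear bijection from $W_1$ to $W'$. It maps $L_1$ into $L'$, because $\Pi_1z$ and $z$ agree on $U'$ for all $z\in W$. Let $Q'$ be the principal submatrix of $\rho\Pi_1$ on $U'$. Its image is $W'$ and $Q'_{ii}=\rho\ell_i\le1/4$, so it is admissible. In the restriction of a basis of $L_1$, it is represented by the same matrix as $\rho\Pi_1$ is in that basis. Hence $v(Q',L')\ge v(\rho\Pi_1,L_1)$. Also $\tr Q'/\rho=d_0+d_1-\lambda$, and so
\[
\Phi(U',W')\ge c-d_0-d_1+\lambda .
\]
The two bounds differ by $\lambda-d_0(1-\ln(4/3))\ge\lambda\ln(4/3)\ge\lambda/4$.
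\end{proof}

\section{Boundary and Interior}\label{sec:cases}

Throughout this section $(U,W)$ is a flat state of dimension $d=\dim W\le3k$, and $x\in\{0,1\}^U$. We put $\delta=200k\tau$ and assume that $\delta\le1/4$. Note that
\begin{equation}\label{eq:small}
\tau d/\delta\le3/200 .
\end{equation}
We distinguish two cases, according to whether the following system has a solution:
\begin{equation}\label{eq:lp}
z\in[\delta,1-\delta]^U,\qquad z-x\perp W .
\end{equation}

If it has none, then some $f\in W$ separates $x$ from the box $[\delta,1-\delta]^U$. The signs of the large entries of $f$ then predict $x$ well. Call $i$ \emph{wrong} if $f_i>0$ and $x_i=0$, or if $f_i<0$ and $x_i=1$.

\begin{lemma}\label{lem:boundary}
Suppose that $f\in W$ satisfies $\ip{f,x}>\ip{f,z}$ for all $z\in[\delta,1-\delta]^U$. Then for some $\theta>0$ the set $S_\theta=\{i:|f_i|\ge\theta\}$ has at least $1/(2\tau)$ elements, and at most $2\delta|S_\theta|$ of them are wrong.
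\end{lemma}
\begin{proof}
Let $E$ be the set of wrong indices and let $P$ be the sum of the positive entries of $f$. We have $\ip{f,x}=P-\sum_{i\in E}|f_i|$, whereas the maximum of $\ip{f,z}$ over the box is $P-\delta\|f\|_1$. So $\sum_{i\in E}|f_i|<\delta\|f\|_1$, and in particular $f\ne0$. Flatness gives $\|f\|_\infty^2\le\tau|f|^2\le\tau\|f\|_\infty\|f\|_1$, that is, $\|f\|_\infty\le\tau\|f\|_1$.

Let $\Theta$ be the set of $\theta\in(0,\|f\|_\infty]$ with $|S_\theta|\ge1/(2\tau)$. The integral of $|S_\theta|$ over $(0,\|f\|_\infty]$ equals $\|f\|_1$, and the values outside $\Theta$ contribute at most $\|f\|_\infty/(2\tau)\le\|f\|_1/2$. Therefore
\[
\int_\Theta|S_\theta\cap E|\,d\theta\le\sum_{i\in E}|f_i|<\delta\|f\|_1\le2\delta\int_\Theta|S_\theta|\,d\theta ,
\]
and some $\theta\in\Theta$ is as required.
\end{proof}

In the other case we set aside a small reserve of indices. On the reserve we make the fractional solution equal to exactly $1/2$. The corresponding Fourier factors will then be real and nonnegative, which matters because the dimension is too large to treat their phases as error terms.

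\begin{lemma}\label{lem:reserve}
If~\eqref{eq:lp} has a solution, then there is a set $R\subseteq U$ such that:
\begin{enumerate}
\item[(a)] $|R|\le5\delta|U|$;
\item[(b)] $\sum_{i\in R}y_i^2\ge\frac\delta2|y|^2$ for all $y\in W$;
\item[(c)] the sum of $\prod_{i\in R}\cos(\pi y_i^\xi)$ over all $\xi$ whose lift is not short is at most $1/4$;
\item[(d)] the polytope $Z_R=\{z\in[0,1]^U: z-x\perp W,\ z_i=\frac12\text{ for }i\in R\}$ is nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ solve~\eqref{eq:lp}. Take a matrix whose columns form an orthonormal basis of $W$, and let $\varphi_i\in\rr^d$ be its rows. Then $\sum_i\varphi_i\varphi_i\tp=I$ and $|\varphi_i|^2=\ell_i\le\tau$. Put each index into $R$ independently with probability $\delta$, and define
\[
z'_i=\begin{cases}1/2&\text{if }i\in R,\\ (z_i-\delta/2)/(1-\delta)&\text{otherwise,}\end{cases}
\qquad \eta=\sum_{i\in U}(z'_i-z_i)\varphi_i,\qquad \Sigma=\sum_{i\in R}\varphi_i\varphi_i\tp .
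\]
Each $z'_i$ lies in $[\delta/2,1-\delta/2]$, has mean $z_i$, and has variance at most $\delta/4$. By independence,
\[
\ee|R|=\delta|U|,\qquad \ee|\eta|^2\le\delta d/4,\qquad \ee\|\Sigma-\delta I\|_{\mathrm F}^2\le\delta\sum_i\ell_i^2\le\delta\tau d,
\]
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. For $|s|\le1/2$ we have $0\le\cos(\pi s)\le1-4s^2$. So a lift $y$ that is not short satisfies
\[
\ee\prod_{i\in R}\cos(\pi y_i)\le\prod_{i\in U}(1-4\delta y_i^2)\le\exp(-4\delta|y|^2)\le\exp(-20k).
\]
The sum in (c) thus has expectation at most $2^k\exp(-20k)<1/20$.

By Markov's inequality we can fix $R$ so that each of these four nonnegative quantities is at most five times the bound on its expectation. This gives (a) and (c). By~\eqref{eq:small} we have $5\delta\tau d<\delta^2/4$, so all eigenvalues of $\Sigma$ lie in $[\delta/2,3\delta/2]$. This gives (b), and also $I-\Sigma\succeq I/2$.

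For (d), subtract $\varphi_i\tp(I-\Sigma)^{-1}\eta$ from $z'_i$ for every $i\notin R$. Since $\sum_{i\notin R}\varphi_i\varphi_i\tp=I-\Sigma$, the resulting vector differs from $z$ by a vector orthogonal to $W$. Each entry changes by at most $2\sqrt\tau\,|\eta|\le\sqrt{5\delta\tau d}<\delta/2$, so it stays in $[0,1]$.
\end{proof}

In a saturated state the reserve completes every vertex of $Z_R$ to an exact solution.

\begin{lemma}\label{lem:absorb}
Suppose that $(U,W)$ is also saturated and that $R$ is as in Lemma~\ref{lem:reserve}. Let $z$ be any vertex of $Z_R$ and let $F=\{i\notin R:0<z_i<1\}$. Then $|F|\le d$, and there is $x'\in\{0,1\}^U$ with $\sigma(x')=\sigma(x)$ that agrees with $z$ outside $R\cup F$.
\end{lemma}
\begin{proof}
If $|F|>d$, then some nonzero vector supported on $F$ is orthogonal to $W$, which is impossible at a vertex. Let $X\in\{0,1\}^U$ have independent entries with $\ee X_i=z_i$. It suffices to show that $\sigma(X)=\sigma(x)$ with positive probability. By Fourier inversion,
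\begin{equation}\label{eq:fourier}
|G|\cdot\Pr[\sigma(X)=\sigma(x)]=\sum_{\xi\in G}\operatorname{Re}\psi(y^\xi),\qquad\text{where }\psi(y)=\ee\,e(\ip{y,X-x}).
\end{equation}
We have $|\psi(y^\xi)|\le\prod_{i\in R}\cos(\pi y_i^\xi)$. By (c), the lifts that are not short contribute at least $-1/4$.

By saturation, all short lifts lie in $\Gamma$. Conversely, a short $y\in\Gamma$ has $y_i^2\le\tau|y|^2\le1/40$ for all $i$, so it is the lift of exactly $|H|\ge1$ elements $\xi$. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{y\in\Gamma\text{ short}}\operatorname{Re}\psi(y)\ge3/4 .
\end{equation}

Fix a short $y\in\Gamma$ and write $u_i=\pi y_i$, so that $|u_i|<1/2$. Since $y\perp z-x$, we may replace $x$ by $z$ in the definition of $\psi(y)$. This gives
\[
\operatorname{Re}\psi(y)=\prod_{i\in R}\cos u_i\cdot\ee\cos\Bigl(2\sum_{i\in F}u_i(X_i-z_i)\Bigr).
\]
The expectation is at least $1-\frac12\sum_{i\in F}u_i^2$, because $\cos s\ge1-s^2/2$ and each $X_i$ has variance at most $1/4$. For $|u|<1/2$ we have $1-u^4/4\le\exp(u^2/2)\cos u\le1$. Define $\|y\|^2=\pi^2\sum_{i\in R}y_i^2$; by (b) this is a Euclidean norm on $W$. We obtain
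\[
\operatorname{Re}\psi(y)\ge\exp(-\|y\|^2/2)\,(1-\alpha(y)),\qquad\text{where }
\alpha(y)=\frac14\sum_{i\in R}(\pi y_i)^4+\frac12\sum_{i\in F}(\pi y_i)^2 .
\]
If $y\in\Gamma$ is not short, then $1-\alpha(y)-40\tau|y|^2<0$. Hence the sum in~\eqref{eq:goal} is at least
\begin{equation}\label{eq:mass}
\sum_{y\in\Gamma}\exp(-\|y\|^2/2)\bigl(1-\alpha(y)-40\tau|y|^2\bigr)
=\Bigl(\sum_{y\in\Gamma}\exp(-\|y\|^2/2)\Bigr)\,\ee\bigl[1-\alpha(Y)-40\tau|Y|^2\bigr],
\end{equation}
where $Y$ is distributed as in Lemma~\ref{lem:gauss}.

Let $\kappa_i=\varphi_i\tp\Sigma^{-1}\varphi_i$, with $\varphi_i$ and $\Sigma$ defined from $R$ as in the previous proof. By Cauchy--Schwarz, $(\pi y_i)^2\le\kappa_i\|y\|^2$ for all $y\in W$. We have $\sum_{i\in R}\kappa_i=d$, and (b) gives $\kappa_i\le2\ell_i/\delta\le2\tau/\delta$. Lemma~\ref{lem:gauss} now yields
\[
\ee\,\alpha(Y)\le3\sum_{i\in R}\kappa_i^2+\frac12\sum_{i\in F}\kappa_i\le\frac{7\tau d}\delta,
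\qquad
40\tau\,\ee|Y|^2\le\frac{40\tau}{\pi^2}\sum_{i\in U}\kappa_i\le\frac{9\tau d}\delta .
\]
By~\eqref{eq:small} these two bounds add up to less than $1/4$. The first factor on the right of~\eqref{eq:mass} is at least $1$, because $0\in\Gamma$. This proves~\eqref{eq:goal}, so the sum in~\eqref{eq:fourier} is positive.
\end{proof}

\section{The Decoder}\label{sec:decoder}

The decoder works in rounds. Each round assigns values to at least half of the remaining variables.

\begin{lemma}\label{lem:round}
There is a deterministic polynomial-time algorithm with the following property. Let $V\subseteq[n]$ have $N\ge9600k^2$ elements and let $x\in\{0,1\}^V$. Given $G$, the items, $V$, and a suitable advice string of length $\Oh(k^2\log N)$, the algorithm outputs a set $V'\subseteq V$ with $|V'|\le N/2$ and a vector in $\{0,1\}^{V\setminus V'}$ that extends to some $x'\in\{0,1\}^V$ with $\sigma(x')=\sigma(x)$.
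\end{lemma}
\begin{proof}
Set $\tau=12k/N$, so that $\delta=200k\tau=2400k^2/N\le1/4$. The algorithm maintains a set $U$ and a list $\xi_1,\dots,\xi_J\in G$. They define the state $(U,W)$, where $W$ is spanned by the lifts of $\xi_1,\dots,\xi_J$ to $U$. At the start $U=V$, the list is empty, and $V'=\emptyset$. We write $x_U$ for the restriction of $x$ to $U$.

The algorithm repeats the applicable step below until it stops; we describe the correct advice along the way. It tests flatness by itself, and one bit of advice tells it whether a flat state is saturated.
\begin{enumerate}
\item \emph{The state is not flat.} Move all indices of leverage greater than $\tau$ from $U$ to $V'$.
\item \emph{The state is flat but not saturated.} The advice names an element $\xi$ whose lift is short and lies outside $W$. Append $\xi$ to the list.
\item \emph{The state is flat and saturated.} The advice reports the numbers $b_j=\ip{y^{\xi_j},x_U}$ for $j\in[J]$. They determine system~\eqref{eq:lp} for $x_U$, and the algorithm tests its feasibility.
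\begin{enumerate}
\item If it is infeasible, compute coefficients $c_j$ such that $f=\sum_jc_jy^{\xi_j}$ satisfies $\ip{f,z}<\sum_jc_jb_j=\ip{f,x_U}$ for all $z\in[\delta,1-\delta]^U$. The advice specifies the set $S_\theta$ of Lemma~\ref{lem:boundary}, by naming an element with the least $|f_i|$, and lists its wrong indices. This determines $x$ on $S_\theta$. Output these values and delete $S_\theta$ from $U$.
\item If it is feasible, the advice lists the set $R$ of Lemma~\ref{lem:reserve}. Compute a vertex $z$ of $Z_R$. The advice gives the values on $R\cup F$ of the vector provided by Lemma~\ref{lem:absorb}. Output this vector on $U$ and stop.
\end{enumerate}
\end{enumerate}

\emph{Number of steps.}
Step 2 increases the potential by Lemma~\ref{lem:add}. Steps 1 and 3(a) keep only indices of leverage at most $\tau$, so by Lemma~\ref{lem:delete} they do not decrease it. By Lemma~\ref{lem:range} the total increase is at most $2k\ln2$. Consequently
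\[
J\le\frac{2k\ln2}{\ln2-1/5}\le3k
\]
at all times, which justifies the use of Section~\ref{sec:cases}. Each index moved to $V'$ contributes more than $\tau/4$ to the increase, so $|V'|\le8k\ln2/\tau\le N/2$. Step 1 is executed at most $N$ times. Step 3(a) deletes at least $1/(2\tau)=N/(24k)$ indices, so it is executed at most $24k$ times. Hence step 3(b) is reached.

\emph{Correctness.}
The values output in step 3(a) agree with $x$. Step 3(b) replaces $x_U$ by a vector with the same sum. So the output, extended by $x$ on $V'$, has sum $\sigma(x)$.

\emph{Length of the advice.}
The elements $\xi_j$ take $\Oh(k^2)$ bits in total. The fractional part of $b_j$ is $\xi_j\cdot\sigma(x_U)$. A report can therefore be encoded by the group element $\sigma(x_U)$ and the integers $\lfloor b_j\rfloor\in[-N,N]$, in $\Oh(k\log N)$ bits. There are at most $24k+1$ reports. The sets $S_\theta$ are disjoint, so together they have at most $2\delta N=\Oh(k^2)$ wrong indices. Finally, $|R\cup F|\le5\delta N+3k=\Oh(k^2)$. An index, or the length of a list, takes $\Oh(\log N)$ bits. The total is $\Oh(k^2\log N)$.

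\emph{Running time.}
All entries of lifts are multiples of $1/|G|$. Each step uses exact linear algebra or linear programming on these entries and the reported numbers, with fixed deterministic routines. Each step either shrinks $U$ or consumes advice, and the algorithm aborts if the advice is malformed. So it runs in polynomial time on every input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $V=[n]$. While $|V|\ge9600k^2$, apply Lemma~\ref{lem:round}, keep the values it outputs, and continue with the set $V'$ and the restriction of $x'$ to $V'$. There are at most $\log n$ rounds, each using $\Oh(k^2\log n)$ bits. The last $\Oh(k^2)$ values are read directly from the advice.
\end{proof}

To remove the dependence on $n$ for integer programs we use the following proximity bound.

\begin{theorem}[Eisenbrand and Weismantel~\cite{EW20}]\label{thm:ew}
If an instance of \textsc{Bounded ILP} is feasible and $x^*$ is a vertex of its linear relaxation, then it has an integer solution $x$ with $\|x-x^*\|_1\le m(2m\Delta+1)^m$.
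\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:certificates}]
In each case the verifier checks the decoded solution, so it never accepts a no-instance.

For item 2, use Theorem~\ref{thm:main} when $n\le|G|$. Otherwise dynamic programming over $G$ takes polynomial time and no certificate is needed.

For item 3, regard the columns of $A$ as elements of $\zz_q^m$ with $q=n\Delta+1$. For boolean $x,x'$ the entries of $A(x-x')$ have absolute value less than $q$, so $Ax\equiv Ax'\pmod q$ implies $Ax=Ax'$. Now apply Theorem~\ref{thm:main}.

For item 4, merge variables with equal columns by adding their bounds; a value of the merged variable can be split back greedily. At most $(2\Delta+1)^m$ variables remain. Compute a vertex $x^*$ of the relaxation and let $B=m(2m\Delta+1)^m$. By Theorem~\ref{thm:ew} we may restrict each variable to an integer interval of length at most $2B$. Write it as the left endpoint plus a combination of $\Oh(\log B)$ boolean variables, with coefficients $1,2,4,\dots$ and one remainder chosen so that exactly this interval is covered. The new instance has $n'$ boolean variables and entries bounded by $\Delta'$, where $\log n'$ and $\log\Delta'$ are $\Oh(m\log(m\Delta))$. Apply item 3.

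For item 1, discard the items larger than $t$. Then use item 3 if $n\le t$ and item 4 otherwise, both with $m=1$ and $\Delta=t$.

For item 5, add two slack variables and apply item 4 with $m=2$. To get the second bound, first discard the items of size greater than $t$ and cap all weights at $w$.

Finally, \textsc{0-1 ILP} and its monotone variant are special cases of item 4. So is the \textsc{0-Sum} variant, after adding the equation $\sum_ix_i-s=1$ with a new variable $0\le s\le n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\textsc{Subset Sum} and all the problems known from~\cite{Wlodarczyk24} to be equivalent to it have polynomial certificates. Thus, unless \textsc{AND-3SAT}$[k]$ has one too, the hard problems identified in~\cite{Wlodarczyk24} cannot be reduced to \textsc{Subset Sum}$[\log t]$, even by the nondeterministic transformations introduced there. The conjecture about \textsc{AND-3SAT}$[k]$ itself remains open.

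The main remaining question is the optimal length. Drucker~\cite{Drucker13} proved that, for any $\varepsilon>0$, finding satisfying assignments of 3-CNF formulas of length $N$ in polynomial time with probability $2^{-N^{1-\varepsilon}}$ implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The textbook reduction to \textsc{Subset Sum} has $\log t=\Oh(N)$. So, barring this collapse, the best exponent of $\log t$ for constructive certificates lies between $1$ and $2$, ignoring factors polylogarithmic in $n$. We have not closed this gap.

The following instances, modeled on encryption from learning with errors~\cite{Regev09,PVW08}, suggest that the upper bound may be the right one. Take secret vectors $s_1,\dots,s_d\in\zz_q^d$ and $d$ layers of items $(\alpha,\beta_1,\dots,\beta_d)\in\zz_q^d\times\zz_q^d$ with random $\alpha$. In layer $j$, the value $\beta_h-\ip{\alpha,s_h}$ is small noise for $h<j$, is $\pm D$ plus noise for $h=j$, and is uniformly random for $h>j$. Choose $D$ much larger than the total noise and $q$ much larger than $nD$, with $n$ and $q$ polynomial in $d$. The items with a plus sign then form the only subset with their sum, as one sees by examining the first layer in which another subset differs from it. Here $\log|G|=\Oh(d\log d)$, but we see no way to recover the signs with much less advice than the $d^2\log q$ bits of all the secrets. This is heuristic evidence only. Can it be turned into a lower bound under a standard assumption?

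\appendix

\section{Heisenberg Groups}

We identify $\mathrm{Heis}_q$ with $\zz_q^3$ under the product
\[
(u,v,c)(u',v',c')=(u+u',\,v+v',\,c+c'+uv').
\]
We concatenate many instances of \textsc{Subset Sum} and let the central coordinate add up the squared errors of the prefix sums.

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
Consider $r$ formulas on $k$ variables each. If $r\ge2^k$, we decide the instance by brute force in polynomial time. Otherwise we remove repeated clauses and apply the textbook reduction to each formula. For each $b\in[r]$ this gives an equivalent instance of \textsc{Subset Sum} with target $t_b$, in which both the number of items and their bit length are $\Oh(k^3)$.

List all the items as $p_1,\dots,p_n$, instance after instance, and let $\beta(i)$ be the instance containing item $i$. Put
\[
T_b=t_1+\dots+t_b,\qquad\lambda_i=r-\beta(i)+1,\qquad\mu_i=\sum_{b\ge\beta(i)}T_b .
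\]
For $x\in\{0,1\}^n$ let $P_b=\sum_{i:\beta(i)\le b}x_ip_i$. The vector $x$ solves all $r$ instances exactly when $P_b=T_b$ for every $b$. Counting the prefixes that contain a given item or pair of items, we get
\[
\sum_bP_b^2=\sum_ix_i\lambda_ip_i^2+2\sum_{i<j}x_ix_j\lambda_jp_ip_j,\qquad
\sum_bT_bP_b=\sum_ix_i\mu_ip_i,\qquad \sum_bP_b=\sum_ix_i\lambda_ip_i .
\]
Hence the ordered product of the elements $g_i=(p_i,\,2\lambda_ip_i,\,\lambda_ip_i^2-2\mu_ip_i)$ with $x_i=1$ equals
\[
\Bigl(P_r,\ 2\sum_bP_b,\ \sum_b(P_b-T_b)^2-\sum_bT_b^2\Bigr).
\]
Take the target $g=(T_r,\,2\sum_bT_b,\,-\sum_bT_b^2)$ and the modulus $q=rM^2+1$, where $M$ is the sum of all items and targets. If $P_b=T_b$ for all $b$, the product equals $g$. Conversely, $0\le\sum_b(P_b-T_b)^2<q$, so equality of the third coordinates forces $P_b=T_b$ for all $b$. Finally, $r<2^k$ gives $\log q=\Oh(k^3)$.
\end{proof}

\section{Moments of the Discrete Gaussian}

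\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We may assume that $\kappa>0$. By Poisson summation, the $\Gamma$-periodic function $c\mapsto\sum_{y\in\Gamma}\exp(-\|y-c\|^2/2)$ has nonnegative Fourier coefficients, so it is maximal at $c=0$. The functional $h$ is the inner product with a vector of squared norm at most $\kappa$. Completing the square therefore gives $\ee\exp(s\,h(Y))\le\exp(s^2\kappa/2)$ for all real $s$, and the same bound follows for $\ee\cosh(s\,h(Y))$.

Using $\cosh u\ge1+u^2/2$ and letting $s\to0$, we get the bound on the second moment. Using $\cosh u\ge u^4/24$ with $s^2=4/\kappa$, we get $\ee\,h(Y)^4\le\frac32\exp(2)\,\kappa^2\le12\kappa^2$.
\end{proof}

\end{document}
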